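\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Ann}{\operatorname{Ann}}

\begin{document}

\title[Finite determinacy by explicit equations]
{Local uniqueness and finite determinacy of log morphisms by explicit equations}
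\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A degenerating family is often determined, near its central fibre, by a finite order neighbourhood of that fibre. Two examples show the mechanism used in this note. First take $F=z_1z_2-t^N$ and a perturbed family with coordinates $a_1,a_2$ and equation $F(a)=t^kb$, where $k>N$ and $b$ is any function. The substitution
$$a_1=z_1+t^{k-N}z_1b,\qquad a_2=z_2$$
turns the perturbed equation into $(1+t^{k-N}b)F(z)=0$. It works because the vector field $z_1\partial_{z_1}$ takes $F$ to $t^N$ modulo $F$.

Next take $F=z^2-t^N$ over $\CC$, with the vector field $\frac12z\partial_z$. The same recipe leaves a quadratic error. To absorb it, we introduce an unknown $y$ and impose
$$a=z+\tfrac12t^{k-N}zy,\qquad b=y+\tfrac14t^{k-N}y^2.$$
These equations in $z,y$ are \'etale along $t=0$, and again they give $(1+t^{k-N}b)F(z)=0$.

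We show that such a pair of equations exists for every family with smooth nearby fibres, complete intersection or not. This leads to a short proof of the following theorem of Ruddat \cite[Theorem~1.1]{Ru}, stated there over $\CC$. Let $Y$ be a regular one-dimensional scheme and $t$ a uniformizer at a closed point $0\in Y$. For a $Y$-scheme $X$, write $X_0$ for the fibre over $0$ and, for $k\ge1$, write $X_k$ for the base change to $\shO_{Y,0}/t^k$.

\begin{theorem}\label{intro}
Let $f:X\to Y$ be flat, of finite type and smooth outside $X_0$, with $X$ normal. Then some $k>0$ has the following property. For every flat $f':X'\to Y$ of finite type and every $Y$-isomorphism $\varphi:X'_k\to X_k$,
\begin{enumerate}
\item the pairs $(X,X_0)$ and $(X',X'_0)$ are isomorphic over $(Y,0)$, \'etale locally along the central fibres;
\item $X'_0$ has a normal open neighbourhood $V$ with $f'$ smooth on $V\setminus X'_0$;
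\item the reduction $\varphi_0:X'_0\to X_0$ of $\varphi$ underlies an isomorphism ${X'_0}^\dagger\to X_0^\dagger$ over $0^\dagger$, where the log structures are restricted from the divisorial ones of $(X',X'_0)$, $(X,X_0)$ and $(Y,0)$.
\end{enumerate}
\end{theorem}

The semistable case goes back to Illusie \cite[A.4]{Na} and the log smooth case to Kisin \cite[Cor.~2.5]{Ki}. Felten \cite[\S3.4]{Fe} has a version away from the log singular locus for generically log smooth families.

The proof in \cite{Ru} lifts $\varphi$ order by order, using $T^1$, $T^2$ and presentations of both families, and then applies Artin approximation. It glues the log structures by means of the constructibility of $\shM/\shO^\times$, a bound on the vanishing orders of its generators and a result from \cite{ScSi}. Theorem~\ref{intro} needs none of this. Its entire proof is in \S\ref{sec-iso}--\ref{sec-smooth}, where we write down the \'etale neighbourhood, and \S\ref{sec-glue}, where a computation in a discrete valuation ring shows that agreement modulo $t^2$ always suffices for gluing.

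Part (1) can also be derived from Elkik's approximation theorem \cite[Th\'eor\`eme~2]{El}, whose proof combines successive approximation with a reduction to complete intersections; see also \cite[\S5.4]{GR} and \cite{Tr}. We use neither that theorem nor these two steps, but we borrow ideas from this circle. The substitution above is that of Tougeron's implicit function theorem \cite{To}, the extra unknowns $y$ resemble Elkik's use of the conormal bundle, and our exponent $N$ measures singularities as Gabber and Ramero do. The bound $k>2N$ below is also familiar from these works.

Ruddat's local results go beyond smooth nearby fibres. They cover rigid ones, and non-rigid ones if a divisor is preserved. We obtain all these variants from one Newton step, Proposition~\ref{newton}. Correcting equations by means of $T^1$ and their relations is an idea shared with \cite{Ru} and with M\"ohring and van Straten \cite{MvS}, who extend \cite{CS}. The saving comes from solving the equations of $X$ directly in the ring of $X'$, so that no equations or relations of $X'$ have to be constructed. For the \'etale and analytic statements in this generality we use Artin approximation, as \cite{Ru} does. The general log theorem \cite[Theorem~5.5]{Ru} is recovered as Theorem~\ref{log}.

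Two of the local statements in \cite{Ru} need qualification. The version with an arbitrary subscheme $Z$ is false as printed (Example~\ref{counter}), and we prove it under the hypothesis that its original proof uses. In the analytic version, we obtain a constant that is uniform on compact sets only, as does the original argument (Remark~\ref{compare}). Neither point affects Theorems~\ref{intro} and~\ref{log}.

\section{Statements on local uniqueness}\label{sec-results}
Let $Y=\Spec B$ be Noetherian and $t\in B$ a non-zero-divisor. Then $t$ is a non-zero-divisor on every flat $Y$-scheme $X$. For $k\ge1$ let $X_k\subset X$ be given by $t^k=0$. Unions of closed subschemes are defined by intersecting ideals. We use the same notation for complex analytic spaces, where \'etale means locally biholomorphic.

\begin{definition}
Let $W\subset X'$ be a closed subscheme and $\varphi:W\to X$ a $Y$-morphism. A \emph{local extension} of $\varphi$ at $x'\in W$ is a pair of \'etale $Y$-morphisms
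$$X'\xleftarrow{\ p'\ }U\xrightarrow{\ p\ }X$$
with $x'\in p'(U)$ and $p=\varphi\circ p'$ on the subscheme $p'^{-1}(W)$.
\end{definition}

\begin{theorem}[\bf smooth nearby fibres]\label{smooth}
Let $X\to Y$ be flat, of finite type and smooth outside $t=0$. Then some $N>0$ has the following property. If $X'\to Y$ is flat of finite type and $\varphi:X'_k\to X_k$ is a $Y$-isomorphism with $k>2N$, then $\varphi|_{X'_{k-N}}$ has a local extension at every point.
\end{theorem}

To go further we need some notation. Let $P=B[z_1,\dots,z_n]$ and $A=P/J$, where $J$ is generated by the entries of a column $F=(F_1,\dots,F_m)$. Let $\partial F$ be the $m\times n$ Jacobian matrix, and $R$ an $s\times m$ matrix over $P$ whose rows generate the relations among the $F_i$. For an $A$-module $L$, the module $T^1(A/B,L)$ of \cite{LS} is the middle cohomology of
\begin{equation}\label{complex}
L^{\oplus n}\xrightarrow{\ \partial F\ }L^{\oplus m}\xrightarrow{\ R\ }L^{\oplus s},
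\end{equation}
since $\ker R=\operatorname{Hom}_P(J,L)$. For $L=A$ it defines the sheaf $\shT^1_{X/Y}$ on $X=\Spec A$. For a map of analytic germs, $A$ and $B$ are the local rings and $P$ is the local ring of $Y\times\CC^n$.

Call $\delta\in A$ \emph{admissible for $L$} if it kills $T^1(A/B,L)$ and also kills every element of $\coker R$ that is killed by $t\delta$. Multiples of admissible elements are admissible. If $L$ is finitely generated and $\delta$ kills $T^1(A/B,L)$, then $t^j\delta$ is admissible for large $j$, because the kernels of $t^j\delta$ on $\coker R$ stabilize.

\begin{setup}\label{setup}
Let $X=\Spec A$ be flat of finite type over $Y$. Let $Z\subset X$ be a closed subscheme, possibly empty, with ideal $I$ and with $t$ a non-zero-divisor on $A/I$. Assume that a power of $t$ kills $T^1(A/B,I)$, and fix $N>0$ with $t^N$ admissible for $I$.

Let $X'=\Spec A'$ be Noetherian and flat over $Y$, and $Z'\subset X'$ a closed subscheme with ideal $I'$. Let $k>2N$, and let $\varphi:X'_k\cup Z'\to X_k\cup Z$ be a $Y$-isomorphism that identifies $Z'$ with $Z$.
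\end{setup}

\begin{theorem}[\bf formal]\label{formal}
In Setup~\ref{setup} there is an isomorphism $\widehat X'\to\widehat X$ of $t$-adic completions over $\widehat Y$ that agrees with $\varphi$ on $X'_{k-N}\cup\widehat Z'$.
\end{theorem}

\begin{theorem}[\bf \'etale and analytic]\label{etale}
In Setup~\ref{setup}, let all schemes be of finite type over a field or an excellent discrete valuation ring. Then the restriction of $\varphi$ to $X'_{k-N}\cup Z'$ has a local extension at every point of $X'_k$. The same holds if the schemes in the setup are replaced by germs of complex analytic spaces at points where $t=0$.
\end{theorem}

\begin{remark}\label{compare}
These statements correspond to \cite[Theorems~2.2--2.4]{Ru}.

(a) For $L=I$, the module $T^2(A/B,I)$ is the submodule of $\coker R$ given by the vectors that define homomorphisms on relations modulo Koszul relations. The quotient by it embeds in a sum of copies of $I$. So for a non-zero-divisor $\delta$ we may replace $\coker R$ by $T^2(A/B,I)$ in the definition of admissibility. This is therefore an open condition, independent of the presentation and preserved by \'etale localization. It also follows that the exponents chosen in \cite[\S3.8, \S4, \S5]{Ru} give admissible elements. With the same $N$, the bounds $k>4N$ and $k-2N$ there become $k>2N$ and $k-N$.

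(b) By openness, one $N$ serves all points of a compact subset of an analytic space. The wording of \cite[Theorem~2.4]{Ru} has one $N$ for the whole space, but its proof takes $N$ from the stabilization of the torsion of $T^2$, which is guaranteed only locally. We get a global $N$ whenever that choice is possible globally, and claim no more.

(c) In \cite{Ru} only $T^1(A/B,A)$ is assumed to be killed by a power of $t$, and the same is inferred for $T^1(A/B,I)$ at the start of \S3.8. This inference is valid if $Z$ is empty or a Cartier divisor, or if $X\to Y$ is smooth at the points of $Z$ with $t\ne0$. In general both it and the resulting theorem fail.
\end{remark}

\begin{example}\label{counter}
Let $B=\CC[t]$ and $A=B[u_1,u_2,v_1,v_2]/(u_iv_j)_{i,j}$, the constant family of two planes meeting in a point. It is classical that $T^1(A/B,A)=0$. Indeed, restricting a homomorphism $h:J\to A$ to the two planes and using the relations gives $h(u_iv_j)=u_i\alpha_j(u)+v_j\beta_i(v)$, so $h$ comes from the derivation $\sum\beta_i\partial_{u_i}+\sum\alpha_j\partial_{v_j}$.

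Take $X'=X$, and let $Z$ and $Z'$ be the sections $(0,0,0,0)$ and $(t^k,0,0,0)$. Both $X_k\cup Z$ and $X_k\cup Z'$ have coordinate ring $A/t^k\times_{B/t^k}B$, so $\varphi$ exists for every $k$. But the conormal modules of $Z$ and $Z'$ have ranks $4$ and $2$ over $B$. Hence no formal, \'etale or analytic isomorphism at the origin carries $Z'$ to $Z$.
\end{example}

We also reprove the criterion \cite[Lemma~2.5]{Ru}.

\begin{lemma}[rigid fibres]\label{rigid}
Let $X\to Y$ be flat, and of finite type or analytic. If $\shT^1$ of the fibre through $x\in X$ vanishes at $x$, then so does $\shT^1_{X/Y}$.
\end{lemma}

\section{Proofs of the statements on local uniqueness}
Congruences between vectors or matrices are meant entry by entry.

\subsection{Recognizing isomorphisms}\label{sec-iso}
The next lemma reduces our task to the construction of morphisms.

\begin{lemma}\label{iso}
{\rm(a)} Let $C,C'$ be $t$-adically complete $B$-algebras on which $t$ is a non-zero-divisor. A $B$-algebra map $C\to C'$ that is bijective modulo $t$ is bijective.

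{\rm(b)} Let $X,X'$ be flat over $Y$, and of finite type or analytic, and let $\varphi:X'_1\to X_1$ be an isomorphism. Let $p':U\to X'$ be \'etale and $u\in U_1$ a point with the same residue field as $p'(u)$. A $Y$-morphism $p:U\to X$ that equals $\varphi\circ p'$ on $U_1$ is \'etale near $u$.
\end{lemma}
\begin{proof}
Multiplication by $t^l$ identifies $C/tC$ with $t^lC/t^{l+1}C$, and likewise for $C'$. So the map is bijective on associated graded rings, which gives (a). In (b), part (a) shows that $p$ induces an isomorphism of completed local rings at $u$. Hence $p$ is \'etale there.
\end{proof}

\subsection{Smooth nearby fibres}\label{sec-smooth}
\begin{proof}[Proof of Theorem~\ref{smooth}]
Cover $X$ by finitely many affine charts $\Spec A$, with $A=P/J$ and $J=(F)$ as above. By smoothness, the map $d:J/J^2\to\bigoplus_jA\,dz_j$ has a left inverse once $t$ is inverted. Clearing denominators gives an $A$-linear map $\rho$ with $\rho\circ d=t^N$, and we can use one $N>0$ for all charts. Write $\rho(dz_j)=\sum_iG_{ji}F_i$ with an $n\times m$ matrix $G$ over $P$, and put
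$$Q=t^N\cdot\mathrm{id}-\partial F\cdot G.$$
Then
\begin{equation}\label{Q}
QF\equiv0\pmod{J^2},\qquad Q\cdot\partial F\equiv0\pmod J.
\end{equation}
The first congruence restates $\rho\circ d=t^N$, and the second is its derivative. Taylor expansion in new variables $y=(y_1,\dots,y_m)$ gives a column $H$ over $B[z,y]$ with
\begin{equation}\label{taylor}
\begin{aligned}
F(z+t^{k-N}Gy)&=F+t^{k-N}\partial F\cdot Gy+t^{2k-2N}H\\
&=F-t^{k-N}Qy+t^k\,(y+t^{k-2N}H).
\end{aligned}
\end{equation}

Given $x'\in X'_k$, choose a chart containing $\varphi(x')$, and a neighbourhood $\Spec A'$ of $x'$ so small that $\varphi$ induces a map $A\to A'/t^k$. Lift the image of $z$ to a vector $a$ over $A'$. Then $F(a)=t^kb$ for a vector $b$ over $A'$. Let $C$ be obtained from $A'[z,y]$ by imposing the $n+m$ equations
\begin{equation}\label{system}
z+t^{k-N}G(z)\,y=a,\qquad y+t^{k-2N}H(z,y)=b
\end{equation}
and inverting their Jacobian determinant. As $k>2N$, the equations read $z=a$, $y=b$ modulo $t$, and the determinant is $1$ modulo $t$. So $C$ is \'etale over $A'$ with $C/tC=A'/tA'$. In particular $t$ is a non-zero-divisor on $C$.

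Let $\fa\subset C$ be the ideal generated by the $F_i(z)$. Substituting \eqref{system} into \eqref{taylor} gives
$$F=t^{k-N}Qy\quad\text{in }C,$$
so $\fa\subset t^{k-N}C$. Multiply this equation by $Q$ and use $Q^2=t^NQ-Q\cdot\partial F\cdot G$ to get
$$t^NF=QF+t^{k-N}\,Q\cdot\partial F\cdot Gy.$$
By \eqref{Q}, it follows that
$$t^N\fa\subset\fa^2+t^{k-N}\fa\subset t^{k-N}\fa\subset t^{N+1}\fa.$$
Thus $\fa=t\fa$. By Nakayama's lemma, $\fa$ becomes zero after we invert an element of $1+tC$. On the resulting open set $U\subset\Spec C$, the vector $z$ defines a $Y$-morphism $p:U\to\Spec A$. It agrees with $\varphi$ modulo $t^{k-N}$ by \eqref{system}, and it is \'etale near the point over $x'$ by Lemma~\ref{iso}(b).
\end{proof}

\subsection{Newton's method}
For singular nearby fibres the matrix $G$ does not exist, and we iterate instead. The first lemma is a sharper form of the case of \cite[Lemma~3.2]{Ru} that we need.

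\begin{lemma}\label{linear}
If $\delta$ is admissible for $L$, then $\delta$ kills $T^1(A/B,L/t\delta L)$.
\end{lemma}
\begin{proof}
Let $v\in L^{\oplus m}$ satisfy $Rv=t\delta u$. By admissibility $\delta u=Rv'$ for some $v'$. Then $R(v-tv')=0$, so $\delta v-t\delta v'$ lies in the image of $\partial F$.
\end{proof}

\begin{proposition}[Lifting solutions]\label{newton}
Let $C$ be a Noetherian $B$-algebra, $K\subset C$ an ideal and $\delta\in C$, with $t\delta$ a non-zero-divisor. Let $a\in C^{\oplus n}$ satisfy $F(a)\equiv0\pmod{t\delta^2K}$, so that $z\mapsto a$ makes $K/t\delta K$ an $A$-module. If $\delta$ kills $T^1(A/B,K/t\delta K)$, then $F$ has a zero over the $t$-adic completion $\widehat C$ that is congruent to $a$ modulo $t\delta K\widehat C$.
\end{proposition}
In the analytic case, $C$ is an analytic local algebra whose maximal ideal contains $t$ and the entries of $a$.
\begin{proof}
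Suppose that $c\equiv a\pmod{t\delta K}$ and $F(c)=t^l\delta^2v$ with $l\ge1$ and $v\in K^{\oplus m}$. For $l=1$ we can take $c=a$. From $R(c)F(c)=0$ we get $R(c)v=0$. The matrices $R$ and $\partial F$ take the same values at $c$ and at $a$ modulo $t\delta$. So the hypothesis gives $y\in K^{\oplus n}$ with $\delta v\equiv\partial F(c)\,y\pmod{t\delta K}$. By Taylor's formula, whose remainder lies in $t^{2l}\delta^2K$,
$$F(c-t^l\delta y)\equiv t^l\delta\,\bigl(\delta v-\partial F(c)\,y\bigr)\equiv0\pmod{t^{l+1}\delta^2K}.$$
We may therefore repeat the step with $c-t^l\delta y$ and $l+1$. The corrections sum to a vector over $t\delta K\widehat C$, and the limit is a zero of $F$.
\end{proof}

\subsection{Proofs of the remaining statements in \S\ref{sec-results}}\label{sec-rest}
\begin{proof}[Proof of Theorem~\ref{formal}]
Since $t$ is a non-zero-divisor on $A/I\cong A'/I'$, the two unions have ideals $t^kI$ and $t^kI'$. Let $a$ lift the image of $z$ under $\varphi^*:A/t^kI\to A'/t^kI'$. Put $C=A'$, $\delta=t^N$ and $K=t^{k-2N-1}I'$. Then $F(a)\equiv0\pmod{t\delta^2K}$, and
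$$K/t\delta K\cong I'/t^{N+1}I'\cong I/t^{N+1}I$$
as $A$-modules. Lemma~\ref{linear} and Proposition~\ref{newton} give a zero of $F$ congruent to $a$ modulo $t^{k-N}I'\widehat A'$. It defines a $\widehat B$-algebra map $\widehat A\to\widehat A'$ that agrees with $\varphi^*$ modulo this ideal. The map is bijective by Lemma~\ref{iso}(a).
\end{proof}

We use Artin approximation in the following form. Let $\shO$ be the henselization of a local ring of a scheme of finite type over a field or an excellent discrete valuation ring. If finitely many polynomial equations over $\shO$ have a solution in the completion at the maximal ideal, they have one in $\shO$ \cite[Theorem~1.10]{Ar69}. The same holds for the local ring of an analytic space and equations holomorphic near the constant term of the formal solution \cite[Theorems~1.2, 1.3]{Ar68}.

\begin{proof}[Proof of Theorem~\ref{etale}]
Keep $a,\delta,K$ from the previous proof, and let $e_1,\dots,e_q$ generate $K$. The system
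$$F\Bigl(a+t\delta\sum\nolimits_je_jy_j\Bigr)=0$$
in unknown vectors $y_j$ has a solution over $\widehat A'$ by Proposition~\ref{newton}. So it has one over the completed local ring at any $x'\in X'_k$. In the analytic case the system is holomorphic near any value of the $y_j$, because $t(x')=0$. Artin's theorem gives a solution on an \'etale neighbourhood $U$ of $x'$ with the same residue field. This defines $p:U\to X$ agreeing with $\varphi$ over $X'_{k-N}\cup Z'$, and Lemma~\ref{iso}(b) applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{rigid}]
Localize at $x$ and its image, and let $\fm$ be the maximal ideal of $B$. By flatness $J/\fm J$ is the ideal of the fibre, so \eqref{complex} is exact for $L=A/\fm A$. It is then exact for $L=\fm^jA/\fm^{j+1}A$, which by flatness is a sum of copies of $A/\fm A$. By induction on $j$, every $v\in A^{\oplus m}$ with $Rv=0$ lies in $\operatorname{im}\partial F+\fm^jA^{\oplus m}$ for all $j$. Krull's intersection theorem gives $v\in\operatorname{im}\partial F$.
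\end{proof}

\section{Non-rigid nearby fibres}
The variants \cite[Theorems~4.2, 4.4, 4.5]{Ru} only require another choice of $\delta$. We use the hypotheses of \cite[Setup~4.1]{Ru}.

\begin{setup}\label{setup2}
Let $X=\Spec A$ be flat of finite type over $Y$. Let $w\in A$ be a non-zero-divisor such that $t$ is a non-zero-divisor on $A/w$, and let $Z_r$ be given by $w^r=0$. Assume that $\shT^1_{X/Y}$ is supported in $tw=0$, and fix $N,M>0$ with $t^Nw^M$ admissible for $A$.
\end{setup}

\begin{theorem}[\bf with a divisor]\label{divisor}
Let $X'=\Spec A'$ be Noetherian and flat over $Y$, let $w'\in A'$, and let $Z'_r$ be given by $w'^r=0$. Let $\varphi:X'_k\cup Z'_r\to X_k\cup Z_r$ be a $Y$-isomorphism with $\varphi^*w=w'$, where $k>2N$ and $r\ge2M$. Then some isomorphism $\widehat X'\to\widehat X$ over $\widehat Y$ agrees with $\varphi$ on $X'_{k-N}\cup\widehat Z'_{r-M}$. In the two settings of Theorem~\ref{etale}, the restriction of $\varphi$ to $X'_{k-N}\cup Z'_{r-M}$ has a local extension at every point of $X'_k$.
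\end{theorem}
\begin{proof}
If $wu=t^kv$ in $A$, then $v\in(w)$ and hence $u\in(t^k)$. So $w$ is a non-zero-divisor on $A/t^k$, and therefore $w'$ is one on $A'/t^k$. It follows that the two unions have ideals $(t^kw^r)$ and $(t^kw'^r)$. It also follows that $\Ann(w')=t^k\Ann(w')$. By Nakayama's lemma, $w'$ is a non-zero-divisor on $C=(1+tA')^{-1}A'$, a ring with completion $\widehat A'$.

Let $a$ lift $\varphi^*z$, and put
$$\delta=t^Nw'^M,\qquad K=t^{k-2N-1}w'^{\,r-2M}C.$$
Then $F(a)\equiv0\pmod{t\delta^2K}$, and $K/t\delta K\cong C/t\delta C$ is a localization of $A'/t\delta A'\cong A/t^{N+1}w^MA$. By Lemma~\ref{linear}, Proposition~\ref{newton} applies. It gives a zero of $F$ congruent to $a$ modulo $t^{k-N}w'^{\,r-M}$. We conclude by Lemma~\ref{iso} and Artin's theorem exactly as in \S\ref{sec-rest}.
\end{proof}

\section{Finite determinacy of the log morphism}
\subsection{Gluing}\label{sec-glue}
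The following lemma is the reason why all local extensions induce the same map of log structures on the fibre.

\begin{lemma}\label{valuation}
Let $\shO$ be a normal Noetherian domain, let $t,w\in\shO$ be non-zero, and let $\sigma$ be an automorphism of $\shO$ that is the identity modulo $t^2w$. If $g\in\shO$ is invertible in $\shO[1/tw]$, then $\sigma(g)\in g\,(1+t\shO)$.
\end{lemma}
\begin{proof}
The ring $\shO$ is the intersection of its localizations at primes $\fp$ of height one. So it suffices to show $\sigma(g)/g\in1+t\shO_\fp$ for each such $\fp$. For non-zero $h\in\shO$ we have
$$\sigma(h)/h\in1+(t^2w/h)\,\shO.$$
If $tw\notin\fp$, then $g\notin\fp$ and we take $h=g$. If $tw\in\fp$, write $g=\pi^ju/v$, where $\pi\in\shO$ is a uniformizer of $\shO_\fp$, $j\ge0$ and $u,v\in\shO\setminus\fp$. Then $\sigma(u)/u$ and $\sigma(v)/v$ lie in the group $1+t^2w\shO_\fp$. Also $\sigma(\pi)/\pi\in1+t\shO_\fp$, because $\pi$ divides $tw$ in $\shO_\fp$. Multiplying gives the claim.
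\end{proof}

Now let $X,X'$ be flat over $Y$, all being locally Noetherian schemes or algebraic spaces, or complex analytic spaces. Let $t$ be a non-zero-divisor on $Y$ that vanishes at a point $0$, and let $X_0,X'_0$ be the fibres over $0$. Let $E\subset X$ be an effective Cartier divisor, possibly empty, flat over $Y$ and with local equation $w$. Let $E'\subset X'$ be a closed subspace.

In the \'etale topology, let $\shM_Y$, $\shM_X$ and $\shM_{X'}$ be the sheaves of functions that are invertible outside $Y_1$, $X_1\cup E$ and $X'_1\cup E'$ respectively. Pulling back these log structures to $0$, $X_0$ and $X'_0$ defines $0^\dagger$, $X_0^\dagger$ and ${X'_0}^\dagger$.

\begin{proposition}\label{glue}
Let $X$ be normal, and let $\varphi:X'_2\cup E'\to X_2\cup E$ be a $Y$-isomorphism that identifies $E'$ with $E$ and has a local extension at every point of $X'_0$. Then
\begin{enumerate}
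\item the pairs $(X,X_1\cup E)$ and $(X',X'_1\cup E')$ are isomorphic over $Y$, \'etale locally along $X_0$ and $X'_0$;
\item $X'$ is normal near $X'_0$;
\item the restriction $\varphi_0:X'_0\to X_0$ underlies an isomorphism ${X'_0}^\dagger\to X_0^\dagger$ over $0^\dagger$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $(U,p,p')$ be a local extension. The inclusion $p'^{-1}(E')\subset p^{-1}(E)$ is a closed embedding of spaces \'etale over $E$, hence also open, and its complement does not meet $t=0$. Removing that complement from $U$, we get $p'^{-1}(E')=p^{-1}(E)$. This proves (1), and (2) follows because normality is \'etale local.

We now have $p^*\shM_X=p'^*\shM_{X'}$ inside $\shO_U$. On the fibre $U_0$ this gives an isomorphism between $\varphi_0^*\shM_{X_0}$ and $\shM_{X'_0}$, compatible with the maps from $\shM_Y$. The $U_0$ form an \'etale cover of $X'_0$. So (3) follows once these isomorphisms agree on overlaps, which can be checked on stalks.

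Let $\bar x'$ be a geometric point of $X'_0$. Let $\shO'$ and $\shO$ be the strictly henselian (or analytic) local rings of $X'$ at $\bar x'$ and of $X$ at $\varphi(\bar x')$. Each lift of $\bar x'$ to a local extension gives an isomorphism $\shO\to\shO'$, which induces our map on stalks and agrees with $\varphi^*$ on $X'_2\cup E'$. The ideal of $X_2\cup E$ is $(t^2w)$, so any two such isomorphisms differ by an automorphism $\sigma$ as in Lemma~\ref{valuation}. The stalk of $\shM_{X_0}$ is generated by the units of $X_0$, on which both maps equal $\varphi_0^*$, and by the images of the elements $g\in\shO\cap\shO[1/tw]^\times$. Units in $1+t\shO$ have image $1$ in $\shM_{X_0}$. By the lemma, $g$ and $\sigma(g)$ thus have the same image, and the two maps agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro}]
Shrink $Y$ so that it is affine and $t$ vanishes only at $0$. Take $N$ from Theorem~\ref{smooth} and put $k=2N+1$. As $k-N\ge2$, Proposition~\ref{glue} applies with $E$ and $E'$ empty and $w=1$. It gives (1) and (3). For (2), let $V$ be the union of the open sets $p'(U)$ and use that normality and smoothness are \'etale local on the source.
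\end{proof}

\subsection{The general statement}
Keep the notation of \S\ref{sec-glue}, with $X$ normal. Assume that $X\to Y$ and $X'\to Y$ are either proper maps of analytic spaces, or finitely presented maps of algebraic spaces locally of finite type over a field or an excellent discrete valuation ring. Consider the conditions
\begin{enumerate}
\item[(A1)] the fibres of $X$ over $Y\setminus Y_1$ have vanishing $\shT^1$;
\item[(A2)] $\shT^1_{X/Y}$ is supported in $X_1\cup E$.
\end{enumerate}
By Lemma~\ref{rigid}, Remark~\ref{compare}(a) and the quasi-compactness of $X_0$, there are $N,M>0$ such that $t^N$ in case (A1), or $t^Nw^M$ in case (A2), is admissible for $\shO_X$ near $X_0$.

\begin{theorem}\label{log}
Let $k>2N$ and $r\ge2M$. In case {\rm(A1)}, let $\varphi:X'_k\cup E'\to X_k\cup E$ be a $Y$-isomorphism that identifies $E'$ with $E$. In case {\rm(A2)}, let $\varphi:X'_k\cup E'_r\to X_k\cup E_r$ be a $Y$-isomorphism that locally takes $w$ to an equation $w'$ of $E'$, where $E_r$ and $E'_r$ are given by $w^r$ and $w'^r$. Then conclusions {\rm(1)--(3)} of Proposition~\ref{glue} hold.
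\end{theorem}
\begin{proof}
\'Etale neighbourhoods extend locally from closed subschemes \cite[18.1.1]{EGA}. So in the algebraic case, each point of $X'_0$ and its image have affine \'etale charts that correspond under $\varphi$. In the analytic case we take germs. Apply Theorem~\ref{etale} with $I=(w)\cong A$ in case (A1), and Theorem~\ref{divisor} in case (A2). Since $k-N\ge2$ and $r-M\ge1$, we obtain the local extensions required by Proposition~\ref{glue}.
\end{proof}

\end{document}
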